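\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath}

\def\RR{\mathbb R}
\def\S{\mathbb S}
\def\div{\operatorname{div}}
\newcommand{\fin}{\ \rule{2mm}{2mm}\medskip}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lm}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}
\title{\bf A short construction of travelling graphs for the forced mean curvature motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} Monneau, Roquejoffre and Roussier-Michon proved that, in any dimension, every $1$-homogeneous viscosity solution to $|D\phi_\infty|=\sqrt{(c/c_0)^2-1}$ is the asymptotic cone of a smooth concave graph travelling at speed $c$ under the law $V_n=-c_0+\kappa$. We give a short proof of this theorem, which uses neither Perron's method nor convex envelopes. The new point is that concavity does not have to be built into the construction. A Taylor expansion at a single point shows that every entire travelling graph with bounded slope is concave.}

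\section{Introduction}

\subsection{Setting of the problem}

Throughout the paper we fix $N\ge2$, $c_0>0$ and $\alpha\in(0,\frac\pi2]$, and we write
$$n=N-1,\qquad c=\frac{c_0}{\sin\alpha},\qquad m=\cot\alpha,\qquad\mbox{so that}\quad c^2=c_0^2(1+m^2).$$
The graph $z=-ct+\phi(x)$ moves in $\RR^N$ by the forced mean curvature law $V_n=-c_0+\kappa$ exactly when
\begin{equation}\label{MCM}
-\div\left(\frac{D\phi}{\sqrt{1+|D\phi|^2}}\right)+c_0-\frac{c}{\sqrt{1+|D\phi|^2}}=0\,,\quad x\in\RR^n.
\end{equation}
At large scales the curvature term disappears, and what remains is the eikonal equation
\begin{equation}\label{eik}
|D\phi_\infty|=m\,,\quad x\in\RR^n.
\end{equation}
The problem is to realise each conical solution to \eqref{eik} as the shape at infinity of a solution to \eqref{MCM}.

\subsection{Connection with earlier work}

Ninomiya and Taniguchi \cite{NT} classified the travelling fronts for $N=2$ and obtained rotationally symmetric ones in higher dimensions. The general problem was solved by Monneau, Roquejoffre and Roussier-Michon \cite{MRR}, and theirs is the only proof we know. They classify the solutions to \eqref{eik} by means of a semiconcavity estimate for Hamilton--Jacobi equations, and they apply Perron's method between explicit barriers. This produces a viscosity solution. Its concavity and its $C^{1,1}$ regularity come from two results of Imbert \cite{Im}, who extended the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}.

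When $c_0=0$, the convexity of entire translating graphs is a delicate question. It holds for $n=2$ (Spruck and Xiao \cite{SX}). According to two recent preprints, it holds for $n\le7$ (Chow and Zhu \cite{CZ}) and fails for $n\ge8$ (D\'avila, del Pino and Wei \cite{DPW}). We shall see that the question is much easier when $c_0>0$ and the slope is bounded.

\subsection{Main results}

Our purpose is to prove the main result of \cite{MRR} in its full generality.

\begin{thm}\label{main}
{\bf (Prescribed asymptotic cone, \cite[Theorem 1.1]{MRR})}\\
For every $1$-homogeneous viscosity solution $\phi_\infty$ to \eqref{eik}, equation \eqref{MCM} has a concave solution $\phi\in C^\infty(\RR^n)$ with
$$\phi(x)=\phi_\infty(x)+o(|x|)\quad\mbox{as }|x|\to+\infty.$$
\end{thm}

The proof rests on the following fact, which appears to be new.

\begin{thm}\label{concave}
{\bf (Concavity is automatic)}\\
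Every solution $\phi\in C^\infty(\RR^n)$ to \eqref{MCM} with bounded gradient is concave.
\end{thm}

Given Theorem \ref{concave}, any construction that keeps the slope bounded will do. We solve Dirichlet problems with constant boundary values on convex domains, where supporting hyperplanes give the bound $|D\phi|\le m$ at once, and we let the domains grow. All these solutions are classical. Thus Perron's method, the convex envelope theorem and the regularity theory for viscosity solutions are not needed. We also do without the semiconcavity estimate for \eqref{eik}. The only outside results that we use are the textbook facts from \cite{GT} stated in section \ref{s:dir}.

Several ingredients are borrowed. The barriers of section \ref{s:bar}, and the idea of making them coercive by adding the coordinate directions, are due to \cite{MRR}; we include the short verification. The Dirichlet problem is handled by the classical method of a priori estimates (see L\'opez \cite{Lo} for equations of this type), and Wang \cite{W} used an exhaustion by such problems when $c_0=0$. The maximum principle for a quotient of curvatures is familiar from Huisken \cite{Hu}. It is combined with a limit of translates in \cite{SX} and \cite{HIMW}. Our observation is that, for the right quotient, the forcing $c_0$ leaves a single term, whose sign settles the matter.

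Section \ref{s:eik} deals with \eqref{eik} and section \ref{s:dir} with the Dirichlet problem. Theorem \ref{concave} is proved in section \ref{s:conc}. The barriers are given in section \ref{s:bar}, and Theorem \ref{main} is proved in section \ref{s:ex}. To avoid minus signs, we work from now on with
$$u=-\phi\,,\qquad h=-\phi_\infty.$$

\section{Eikonal equation}\label{s:eik}

In terms of $h$, the assumption of Theorem \ref{main} reads as follows. The function $h$ is continuous, $h(tx)=th(x)$ for $t\ge0$, and a smooth test function $\psi$ satisfies $|D\psi|\le m$ at any local minimum of $h-\psi$ and $|D\psi|\ge m$ at any local maximum. The next lemma is known, and its proof is the classical comparison with cones (see for instance \cite{CC}).

\begin{lm}\label{support}
{\bf (Supporting hyperplanes of slope $m$)}\\
The function $h$ is $m$-Lipschitz. For every $x\in\RR^n$ there is $p\in\RR^n$ such that
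$$|p|=m\,,\qquad p\cdot x=h(x)\,,\qquad p\cdot z\le h(z)\quad\mbox{for all }z\in\RR^n.$$
\end{lm}

\noindent{\bf Proof of Lemma \ref{support}.}\\
Let $\varepsilon>0$. As $h$ grows at most linearly, $y\mapsto h(y)+m|y-x|+\varepsilon|y-x|^2$ has a minimum. Away from $x$, the function added to $h$ is smooth with slope larger than $m$, so the minimum is at $x$. Letting $\varepsilon\to0$ shows that $h$ is $m$-Lipschitz. If $m=0$, then $h=0$ and we take $p=0$.

Let $m>0$. The function $\psi(y)=m\sqrt{|y-x|^2+\varepsilon^2}$ has slope smaller than $m$, so the maximum of $h-\psi$ over $\overline{B(x,r)}$ is reached on the boundary. Letting $\varepsilon\to0$, we find a unit vector $\nu_r$ with $h(x+r\nu_r)\ge h(x)+mr$. The Lipschitz bound then gives
$$h(z)\ge h(x)+m\big(r-|r\nu_r-(z-x)|\big)\,,\quad z\in\RR^n.$$
Let $r\to+\infty$ along a sequence for which $m\nu_r$ has a limit $p$. We get $h(z)\ge h(x)+p\cdot(z-x)$ for all $z$, and the choices $z=0$ and $z=2x$ show that $h(x)=p\cdot x$.\fin

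\section{Dirichlet problem and comparison principle}\label{s:dir}

For $\sigma\in[0,1]$, set
$$Q_\sigma[u]=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}-\sigma\Big(c-c_0\sqrt{1+|Du|^2}\Big)\,,\qquad Q=Q_1.$$
Equation \eqref{MCM} is equivalent to $Q[u]=0$. Affine functions of slope $m$ solve $Q_\sigma=0$ for every $\sigma$.

Besides the weak maximum principle for linear equations, we use three standard facts. Here $\Omega$ is a smooth bounded domain and $\gamma\in(0,1)$ is fixed.
\begin{description}
\item[\tt i.] {\it Comparison} \cite[Theorem 10.1]{GT}. If $u,w\in C^2(\overline\Omega)$ satisfy $Q_\sigma[u]\ge Q_\sigma[w]$ in $\Omega$ and $u\le w$ on $\partial\Omega$, then $u\le w$ in $\Omega$.
\item[\tt ii.] {\it Interior estimates} \cite[Theorem 13.6 and Chapter 6]{GT}. Any $C^2$ solution to $Q_\sigma[u]=0$ is smooth. If $Q[u]=0$ and $|Du|\le M$ in $B(x,1)$, then $|D^ju(x)|\le C(j,M,n,c_0,c)$ for all $j\ge2$.
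\item[\tt iii.] {\it Leray--Schauder principle} \cite[Theorem 13.8]{GT}. Suppose that the solutions $w\in C^{2,\gamma}(\overline\Omega)$ to
\begin{equation}\label{dir}
Q_\sigma[w]=0\ \mbox{ in }\Omega\,,\qquad w=0\ \mbox{ on }\partial\Omega
\end{equation}
are bounded in $C^1(\overline\Omega)$, uniformly in $\sigma\in[0,1]$. Then such a solution exists for $\sigma=1$.
\end{description}
(Facts {\tt ii} and {\tt iii} rest on a H\"older estimate for the gradient. For $n=1$ this estimate is trivial, since the equation expresses $u''$ in terms of $u'$.)

\begin{lm}\label{dirichlet}
{\bf (Solutions of slope at most $m$ on convex domains)}\\
If $\Omega$ is a smooth bounded convex domain, there is $w\in C^{2}(\overline\Omega)$ with $Q[w]=0$ and $|Dw|\le m$ in $\Omega$, and $w=0$ on $\partial\Omega$.
\end{lm}

\noindent{\bf Proof of Lemma \ref{dirichlet}.}\\
Let $w\in C^{2,\gamma}(\overline\Omega)$ solve \eqref{dir} for some $\sigma$, and let $\nu$ be the outer unit normal at a point $y\in\partial\Omega$. By convexity, $\nu\cdot(x-y)\le0$ on $\overline\Omega$. Since $Q_\sigma[0]=-\sigma(c-c_0)\le0$, comparison gives
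$$m\,\nu\cdot(x-y)\le w(x)\le0\,,\quad x\in\overline\Omega,$$
with equalities at $x=y$. Hence $|Dw(y)|=|\partial_\nu w(y)|\le m$. Differentiating \eqref{dir}, we see that each directional derivative of $w$ solves a linear uniformly elliptic equation with bounded coefficients and no zero order term. By the maximum principle, $|Dw|\le m$ in $\Omega$, and so $|w|\le m\operatorname{diam}\Omega$. Fact {\tt iii} now applies.\fin

\section{Concavity of entire solutions}\label{s:conc}

Orient the graph $\Sigma$ of $u$ by its upward unit normal $\vec n$. Let $e$ be the upward vertical unit vector, and set
$$v=\vec n\cdot e=(1+|Du|^2)^{-1/2}.$$
The principal curvatures $\kappa_1\le\dots\le\kappa_n$ of $\Sigma$ are the eigenvalues of the form $vD^2u$ relative to the metric $I+Du\otimes Du$. In particular $u$ is convex if and only if $\kappa_1\ge0$ everywhere. The equation $Q[u]=0$ can be written without coordinates as
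\begin{equation}\label{geom}
\kappa_1+\dots+\kappa_n+c_0=c\,v.
\end{equation}

\noindent{\bf Proof of Theorem \ref{concave}.}\\
By fact {\tt ii}, each derivative of $u$ of positive order is bounded on $\RR^n$. Hence
$$\mu=\inf_{\RR^n}\frac{\kappa_1}{v}$$
is finite. It is enough to prove that $\mu=0$.

\medskip\noindent{\bf Step 1: The infimum may be assumed to be attained}\\
Let $(x_k)$ be a minimising sequence. A subsequence of $u(x_k+\cdot)-u(x_k)$ converges in $C^\infty_{\rm loc}$ to an entire solution for which $\kappa_1/v\ge\mu$, with equality at the origin. Replacing $u$ by this limit does not change $\mu$. So we assume that $\kappa_1/v=\mu$ at some point $P\in\Sigma$.

\medskip\noindent{\bf Step 2: The equation over the tangent plane}\\
Choose orthonormal coordinates of $\RR^N$ centred at $P$, with the first $n$ axes along principal directions and the last one along $\vec n(P)$. Near $P$, the hypersurface $\Sigma$ is the graph of a smooth function
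$$f(y)=\frac12\sum_{i=1}^n k_iy_i^2+O(|y|^3)\,,\qquad k_i=\kappa_i(P).$$
Subscripts on $f$ will denote partial derivatives. In these coordinates $e=(\tau,v_0)$, with $\tau\in\RR^n$ and $v_0=v(P)>0$. Thus $k_1=\mu v_0$, and
$$v=\frac\omega W\,,\qquad\mbox{where}\quad\omega=v_0-\tau\cdot Df\,,\quad W=\sqrt{1+|Df|^2}.$$
Let $L=\Delta+c\,\tau\cdot D$. Multiplied by $W$, equation \eqref{geom} becomes
\begin{align*}
Lf&=cv_0+\frac{D^2f(Df,Df)}{W^2}-c_0W\\
&=cv_0-c_0+\sum_{i=1}^n\Big(k_i^3-\frac{c_0}2k_i^2\Big)y_i^2+O(|y|^3).
\end{align*}
The operator $L$ has constant coefficients, so it commutes with derivatives. Therefore $Lf_i(0)=0$ for all $i$, and
\begin{equation}\label{jets}
L\omega(0)=0\,,\qquad Lf_{11}(0)=2k_1^3-c_0k_1^2.
\end{equation}

\noindent{\bf Step 3: Conclusion}\\
The normal curvature of $\Sigma$ along the $y_1$ coordinate lines is $f_{11}/\big(W(1+f_1^2)\big)$. It is at least $\kappa_1$, hence at least $\mu\omega/W$. So, near the origin,
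$$F:=f_{11}-\mu\omega-\mu\omega f_1^2\ge0\,,\qquad F(0)=k_1-\mu v_0=0.$$
At this minimum point, $LF(0)=\Delta F(0)\ge0$. On the other hand $\mu\omega f_1^2=k_1^3y_1^2+O(|y|^3)$, and \eqref{jets} gives
$$LF(0)=(2k_1^3-c_0k_1^2)-2k_1^3=-c_0k_1^2.$$
Since $c_0>0$, this forces $k_1=0$, that is $\mu=0$.\fin

\begin{rem}
Steps 2 and 3 are a pointwise form of Simons' identity. If $A$ is the shape operator of $\Sigma$, the operator $\Delta_\Sigma+c\nabla_{e^\top}+|A|^2$ annihilates $v$ and maps $A$ to $-c_0A^2$. This is what suggests the quotient $\kappa_1/v$.
\end{rem}

\section{Sub and super-solutions}\label{s:bar}

Our lower barriers are affine functions of slope $m$. The upper barrier is their smoothed maximum, found in \cite[section 4]{MRR} through the Hopf--Cole transform. Set
$$\beta=\frac{c_0^2}{2c}=\frac{c_0\sin\alpha}2.$$

\begin{lm}\label{barrier}
{\bf (Smoothed maximum of hyperplanes)}\\
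Let $(p_i)$ be a finite or countable family of vectors of norm $m$, and let $\lambda_i>0$ with $\sum_i\lambda_i<+\infty$. Define
\begin{equation}\label{defU}
\ell_i(x)=p_i\cdot x+\frac{\ln\lambda_i}\beta\,,\qquad U=\frac1\beta\ln\sum_ie^{\beta\ell_i}.
\end{equation}
Then $U$ is smooth and convex, $U\ge\ell_i$ for all $i$, and $Q[U]\le0$.
\end{lm}

\noindent{\bf Proof of Lemma \ref{barrier}.}\\
The series converges locally uniformly with all its derivatives, and clearly $U\ge\ell_i$. The weights $t_i=e^{\beta(\ell_i-U)}$ add up to $1$, and
$$DU=\sum_it_ip_i\,,\qquad D^2U=\beta\sum_it_i\,(p_i-DU)\otimes(p_i-DU)\ge0.$$
Taking the trace, and writing $W=\sqrt{1+|DU|^2}$, we get
$$\Delta U=\beta(m^2-|DU|^2)=\frac{c^2-c_0^2W^2}{2c}=c-c_0W-\frac{(c-c_0W)^2}{2c}.$$
Hence $Q[U]\le\Delta U-(c-c_0W)\le0$.\fin

\section{General existence result}\label{s:ex}

\noindent{\bf Proof of Theorem \ref{main}.}\\
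If $m=0$, then $h=0$ by Lemma \ref{support}, and $u=0$ is a solution. We assume that $m>0$.

\medskip\noindent{\bf Step 1: Choice of the barriers}\\
Let $(\xi_i)_{i\ge1}$ be a dense sequence in $\S^{n-1}$, and let $p_i$ be given by Lemma \ref{support} at $x=\xi_i$. Define $\ell_i$ and $U$ by \eqref{defU} with $\lambda_i=2^{-i}$. Since $p_i\cdot x\le h(x)$ and $\sum_i\lambda_i=1$, we have $U\le h$.

\medskip\noindent{\bf Step 2: A convex solution between the barriers}\\
For $k\ge1$, set
$$U_k(x)=\frac1\beta\ln\Big(e^{\beta U(x)}+\frac1k\sum_{j=1}^n\cosh(\beta mx_j)\Big)\,,\qquad\Omega_k=\{U_k<k\}.$$
The function $U_k$ is again of the form \eqref{defU}, so it is smooth and convex and $Q[U_k]\le0$. It tends to $+\infty$ at infinity, so $\Omega_k$ is bounded and convex. Since $U_k\to U$ locally uniformly, $\Omega_k$ contains any given ball for large $k$. Its boundary is then smooth, because the only critical points of a convex function are its minima.

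Adding $k$ to the function given by Lemma \ref{dirichlet}, we obtain $u_k$ with
$$Q[u_k]=0\ \mbox{ and }\ |Du_k|\le m\ \mbox{ in }\Omega_k\,,\qquad u_k=U_k\ge\ell_i\ \mbox{ on }\partial\Omega_k.$$
By comparison, $\ell_i\le u_k\le U_k$ in $\Omega_k$. By fact {\tt ii}, a subsequence of $(u_k)$ converges in $C^\infty_{\rm loc}(\RR^n)$ to an entire solution $u$ with $|Du|\le m$ and
\begin{equation}\label{sandwich}
\sup_i\ell_i\le u\le U.
\end{equation}
By Theorem \ref{concave}, $u$ is convex.

\medskip\noindent{\bf Step 3: Asymptotics}\\
Given $\varepsilon>0$, choose $J$ so that every $\xi\in\S^{n-1}$ is within distance $\varepsilon$ of some $\xi_i$ with $i\le J$. The function $z\mapsto h(z)-p_i\cdot z$ is $2m$-Lipschitz and vanishes at $\xi_i$. For $x=|x|\xi$, we deduce from \eqref{sandwich} and $U\le h$ that
$$0\le h(x)-u(x)\le h(x)-\ell_i(x)\le2m\varepsilon|x|+\frac{J\ln2}\beta.$$
Hence $u=h+o(|x|)$, and $\phi=-u$ has all the required properties.\fin

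\begin{rem}
Step 2 applies to any family allowed in Lemma \ref{barrier}. For a family of $K$ hyperplanes, \eqref{sandwich} gives
$$0\le u-\max_i\ell_i\le\frac{2\ln K}{c_0\sin\alpha},$$
which is the uniform bound of \cite[Theorem 1.2]{MRR}. We do not revisit the other refinements that \cite{MRR} obtains for special cones, namely the finer asymptotics and uniqueness for finitely many facets, and the $O(1)$ asymptotics for $N=3$.
\end{rem}

\end{document}
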